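# Analytic Theory of the Spatial Spreading of Nonequilibrium Excitons in a Quantum Well

Claude

*Autonomous unpublished manuscript*

**Abstract.** The in-plane spreading of excitons is studied analytically with the linear Boltzmann equation, including interface roughness scattering and arbitrary isotropic inelastic scattering. The density is shown to be a mixture of Gaussians, up to an explicit error set only by the ratio of the largest mean free path to the spot size. A time-dependent diffusion coefficient describes the second moment of this mixture, but gives only an upper bound on its full width at half maximum (FWHM). For a small spot the FWHM obeys different laws, which are derived with energy exchange included. With smooth roughness it stalls at 1.39 times its initial value. With a finite correlation length it is proportional to the geometric mean of the spot size and a diffusion length. For thermal excitons scattered by roughness alone, the FWHM of the exact solution grows as $t^{1/4}$, with a coefficient found in closed form, although the mean square displacement grows linearly. A falling apparent diffusivity is therefore not by itself evidence of cooling.

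## I. INTRODUCTION

The diffusivity of excitons in a quantum well is usually inferred from the growth of a photoexcited spot. The excitons relax in energy while they move, so the relation between this growth and the scattering processes has to be supplied by theory.

Takahashi [1] studied the problem for GaAs wells by ensemble Monte Carlo simulation and found that elastic interface roughness (IFR) scattering dominates. He concluded that the motion is diffusion with a coefficient $D(t)$, which changes because energy exchange with holes and phonons changes the mean velocity. For excitons created at 90 K, the coefficient extracted from the width fell from 180 to 5 cm²/s in 500 ps.

Hot-exciton transport has since been computed in more detail for ZnSe wells [2] and monolayer semiconductors [3]. Transient diffusivities continue to be interpreted through the mean kinetic energy [4]. Numerical and experimental studies have also shown that Gaussian fits mislead when several populations coexist, and have proposed kurtosis and reciprocal-space diagnostics [5,6].

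There are three analytic approaches.

- The spherical harmonics expansion [7] gives a diffusion equation in position and energy, in the limit where elastic collisions dominate.
- For cold atoms in static disorder, Shapiro and Müller [8,9] superposed diffusion kernels of different energies. They obtained a sharp central peak, logarithmic in two dimensions, and stretched exponential tails. They also used the law $D\propto E^{5/2}$ for smooth disorder. Energy exchange is absent from that treatment.
- Models with a randomly varying diffusivity [10] lead to Gaussian mixtures, but the diffusive motion is postulated.

The idea of a Gaussian mixture is thus known. In this paper it is derived from the kinetic equation as an inequality with explicit constants, with no assumption that inelastic collisions are rare or weak and no restriction on the initial temperature. We then obtain the laws obeyed by the width of the cloud. To our knowledge the inequality and the width laws are new. They show in what sense the conclusion of Ref. [1] holds and where it fails.

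Section II defines the model. Section III A treats the spatial distribution. Sections III B and III C treat the width with and without energy exchange, and Sec. III D compares the results with Ref. [1]. Section IV gives the conclusions.

## II. MODEL

### A. Conditions

We consider a parabolic band of mass $m_{ex}$ in an infinite plane. An exciton of kinetic energy $E$ moves with speed $v=(2E/m_{ex})^{1/2}$ along the unit vector $\mathbf e(\varphi)$. The exciton density is assumed low, so that the Boltzmann equation is linear and the phonons and residual holes form uniform baths.

The initial position, direction and energy are independent. The direction is uniform, and the energy has a probability density $f(E)$. The normalized initial profile is $n(r,0)=G_{\sigma^2}(r)$, where

$$G_V(r)=\frac{e^{-r^2/2V}}{2\pi V}.$$

The FWHM is denoted by $w$, with initial value $w_0=(8\ln2)^{1/2}\sigma$.

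### B. Scattering Mechanisms

#### 1. Interface roughness scattering

For Gaussian-correlated roughness of amplitude $\Delta$ and correlation length $\Lambda$, the rate of deflection through an angle $\theta$ is [1]

$$W(E,\theta)=\frac{e^{-z(1-\cos\theta)}}{2\pi\tau_0},\qquad z=\frac{E}{E_\Lambda},\qquad E_\Lambda=\frac{\hbar^2}{m_{ex}\Lambda^2},\tag{2.1}$$

where $1/\tau_0\propto\Delta^2\Lambda^2$. The $m$-th angular harmonic relaxes at the rate

$$\nu_m=\int W(1-\cos m\theta)\,d\theta=\tau_0^{-1}e^{-z}[I_0(z)-I_m(z)].$$

Since $I_m(z)$ decreases with $m$, we have $\nu_m\ge\nu_1\equiv\nu>0$ for $m\geq1$. Result 1 below holds for any even elastic kernel of finite total rate with this property.

The mean free path and the diffusivity at fixed energy are

$$\ell=\frac v\nu,\qquad D(E)=\frac{v^2}{2\nu}=\frac{D_\Lambda\,z\,e^{z}}{I_0(z)-I_1(z)},\qquad D_\Lambda=\frac{E_\Lambda\tau_0}{m_{ex}}.\tag{2.2}$$

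The function $D$ is increasing. It behaves as $D_\Lambda z$ for $z\ll1$ and as $\sqrt{8\pi}D_\Lambda z^{5/2}$ for $z\gg1$. The limit $\Lambda\to\infty$ at fixed $\Delta^2/\Lambda$ gives the pure power law $D\propto E^{5/2}$, which we call smooth roughness.

#### 2. Phonon and hole scattering

All other collisions are described by an arbitrary rate for going from $E$ to $E'$ with deflection $\theta$. It is independent of $\varphi$ and even in $\theta$. We write $S(E,dE')$ for its integral over $\theta$, and $R(E)=\int S(E,dE')$ for the total rate. We assume that finitely many such collisions occur in a finite time. Backscattering is allowed, and detailed balance is not required.

### C. Method of Solution

The Boltzmann equation describes a random flight with displacement $\mathbf X_t$. The energy along the flight is itself a Markov process. Its *history* $H$ up to time $t$ consists of the inelastic collision times $t_1<\dots<t_N$ and the successive energies $E_0,\dots,E_N$. We write $E(s)$ for the energy at time $s$, $\langle\cdot\rangle_H$ for the average at fixed history, and $\langle\cdot\rangle$ for the full average. Define

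$$a=\tfrac14\langle|\mathbf X_t|^2\rangle_H,\qquad A=\int_0^tD(E(s))\,ds,\qquad L=\max_j\ell(E_j).\tag{2.3}$$

At fixed history the speed is a known function of time. The angle $\varphi_s$ is uniformly distributed and has independent, symmetric increments. Let $\theta_j$ be the deflection at $t_j$, and let $\lambda_j=\langle\cos\theta_j\rangle_H$. Then $a=\frac12\int_0^t v(s)c(s)\,ds$, where

$$c(s)=\int_s^t ds'\,v(s')\,e^{-\int_s^{s'}\nu}\prod_{s<t_j\le s'}\lambda_j .\tag{2.4}$$

Thus $a$ is an explicit function of the history. Between inelastic collisions $\dot c=\nu c-v$, and at these collisions $c(t_j-)=\lambda_jc(t_j)$. Since $v\le\nu L$, we have $|c|\le L$.

Take $\mathbf q$ along $\varphi=0$, and put $\varepsilon=qL$ and

$$g_m(s)=i^{-m}\langle e^{i\mathbf q\cdot\mathbf X_s}\cos m\varphi_s\rangle_H .$$

These numbers are real by inversion symmetry. They are square summable, being up to phases the Fourier coefficients of a function bounded by one. Between inelastic collisions,

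$$\dot g_0=-qv\,g_1,\qquad \dot g_m=\tfrac12qv\,(g_{m-1}-g_{m+1})-\nu_mg_m\quad(m\ge1).\tag{2.5}$$

At $t_j$, $g_m$ is multiplied by $\langle\cos m\theta_j\rangle_H$.

Let $h_k^2=\sum_{m\ge k}g_m^2$ for $k\ge1$. The transport terms in the derivative of this sum telescope, which leaves

$$\dot h_k\le\tfrac12qv\,|g_{k-1}|-\nu h_k .\tag{2.6}$$

Moreover, $h_k$ starts at zero and does not increase at any $t_j$. Using $|g_0|\le1$ and $v\le\nu L$, we obtain at all times

$$h_1\le\varepsilon/2,\qquad h_2\le\varepsilon^2/4.\tag{2.7}$$

## III. RESULTS AND DISCUSSION

### A. Spatial Distribution

**Result 1.** *For every history, time and wave vector,*

$$\big|\langle e^{i\mathbf q\cdot\mathbf X_t}\rangle_H-e^{-q^2a}\big|\le3q^2L^2,\qquad |a-A|\le(N+1)L^2.\tag{3.1}$$

*Consequently, with $n_A(r,t)=\langle G_{\sigma^2+2A}(r)\rangle$, the solution of the Boltzmann equation satisfies*

$$\big|n(r,t)-\langle G_{\sigma^2+2a}(r)\rangle\big|\le\frac{6\langle L^2\rangle}{\sigma^2}\,n(0,0),\tag{3.2}$$

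$$|n(r,t)-n_A(r,t)|\le\frac{\langle(2N+8)L^2\rangle}{\sigma^2}\,n(0,0).\tag{3.3}$$

The time and the inelastic rates enter the bound (3.2) only through the largest mean free path encountered. If the energy stays in a bounded range, the bound is uniform in both. The simpler mixture $n_A$ is accurate when the number of inelastic collisions is also small compared with $\sigma^2/L^2$.

*Derivation.* We use a martingale decomposition of the kind familiar from central limit theorems for inhomogeneous Markov chains [11]. The first inequality in Eq. (3.1) is trivial for $\varepsilon>1$, so let $\varepsilon\le1$. Define

$$\mathbf Y_s=\mathbf X_s+c(s)\,\mathbf e(\varphi_s),\qquad \psi_m(s)=\langle e^{i\mathbf q\cdot\mathbf Y_s}\cos m\varphi_s\rangle_H .$$

The vector $\mathbf Y_s$ is the expected final displacement, given the history and the path up to time $s$. It is therefore a martingale, and $\mathbf Y_t=\mathbf X_t$. Averages with $\sin m\varphi_s$ in place of $\cos m\varphi_s$ vanish by reflection symmetry.

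Passing from $\mathbf X_s$ to $\mathbf Y_s$ appends a collisionless flight of length at most $L$, forward or backward. We integrate Eq. (2.6) along this flight with $\nu=0$, starting from Eq. (2.7). After a length $x$ we have $h_1\le(\varepsilon+qx)/2$. Hence

$$|\psi_1|,\,|\psi_3|\le\varepsilon,\qquad |\psi_2|\le\frac{\varepsilon^2}4+\frac q4\int_0^L(\varepsilon+qx)\,dx=\frac58\varepsilon^2.\tag{3.4}$$

The jumps $\boldsymbol\xi$ of $\mathbf Y$ are of three kinds:

- At an elastic collision, $\boldsymbol\xi=c\,[\mathbf e(\varphi+\theta)-\mathbf e(\varphi)]$. The drift $\nu c\,\mathbf e(\varphi)$ cancels the mean effect of these jumps.
- At $t_j$, $\boldsymbol\xi=c(t_j)[\mathbf e(\varphi+\theta_j)-\lambda_j\mathbf e(\varphi)]$, which has zero mean at given $\varphi$.
- The initial value $c(0)\mathbf e(\varphi_0)$ is counted as a jump from $\mathbf Y=0$.

In each case the change of $\psi_0$ is

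$$Q=\big\langle e^{i\mathbf q\cdot\mathbf Y}\big(e^{i\mathbf q\cdot\boldsymbol\xi}-1-i\mathbf q\cdot\boldsymbol\xi\big)\big\rangle_H ,$$

weighted by the rate or probability of the deflection. Here $\mathbf Y$ and $\varphi$ are taken just before the jump.

At given deflection, $\mathbf q\cdot\boldsymbol\xi=q|\boldsymbol\xi|\cos(\varphi+\beta)$, where $\beta$ and $|\boldsymbol\xi|\le2L$ are not random. Taylor's formula and $\langle\cos^4\varphi\rangle_H=3/8$ give

$$Q=-\frac{q^2|\boldsymbol\xi|^2}{4}(\psi_0+\psi_2\cos2\beta)-\frac{iq^3|\boldsymbol\xi|^3}{24}(3\psi_1\cos\beta+\psi_3\cos3\beta)+Q_4,$$

with $|Q_4|\le q^4|\boldsymbol\xi|^4/64$. By Eq. (3.4),

$$Q=-\tfrac14q^2|\boldsymbol\xi|^2(\psi_0+\eta),\qquad|\eta|\le\left(\tfrac58+\tfrac43+\tfrac14\right)\varepsilon^2=\tfrac{53}{24}\varepsilon^2.$$

Let $b(s)=\frac14\langle|\mathbf Y_s|^2\rangle_H$. Martingale increments are orthogonal, so $b$ rises monotonically from $0$ to $a$ by accumulating the weighted values of $|\boldsymbol\xi|^2/4$. Thus

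$$d\psi_0=-q^2(\psi_0+\bar\eta)\,db,\qquad|\bar\eta|\le\tfrac{53}{24}\varepsilon^2.\tag{3.5}$$

We claim that $|\psi_0-e^{-q^2b}|\le3\varepsilon^2$ throughout. The difference vanishes before the initial jump. Where $b$ is continuous, Eq. (3.5) gives

$$d|\psi_0-e^{-q^2b}|\le q^2\big(3\varepsilon^2-|\psi_0-e^{-q^2b}|\big)\,db,$$

which preserves the bound.

A jump of $b$ is at most $L^2/4$, so the corresponding jump $x$ of $q^2b$ satisfies $x\le\varepsilon^2/4\le1/4$. At such a jump $\psi_0$ is multiplied by $e^{-x}$, up to an error of at most

$$\tfrac12x^2+\tfrac{53}{24}\varepsilon^2x\le\tfrac73\varepsilon^2x\le3\varepsilon^2(1-e^{-x}).$$

This also preserves the bound. At $s=t$ the claim is the first inequality in Eq. (3.1).

For the second inequality, $\dot c=\nu c-v$ gives $\frac12vc=D+\frac12\ell\dot c$. On each of the $N+1$ intervals of constant energy, the last term integrates to at most $L^2$ in magnitude.

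Equation (3.2) follows by Fourier inversion, since

$$\int\frac{d^2q}{(2\pi)^2}\,q^2e^{-q^2\sigma^2/2}=\frac{2}{\sigma^2}\,n(0,0).$$

Equation (3.3) follows in the same way from $|e^{-q^2a}-e^{-q^2A}|\le q^2|a-A|$. ∎

In particular,

$$\langle|\mathbf X_t|^2\rangle=4\int_0^t\bar D(s)\,ds+\text{error},\qquad\bar D(s)=\langle D(E(s))\rangle,\tag{3.6}$$

where the error is at most $4\langle(N+1)L^2\rangle$. This is the sense in which the excitons diffuse with a time-dependent coefficient.

### B. Width in the Presence of Energy Exchange

A diffusion equation with coefficient $\bar D(t)$ would give $w^2=w_0^2+16\ln2\int\bar D\,ds$. For the mixture this is only an upper bound.

**Result 2.** *The FWHM of $n_A$ satisfies*

$$w^2\le w_0^2+16\ln2\int_0^t\bar D(s)\,ds,\tag{3.7}$$

*with equality only if $A$ has the same value for almost all histories.*

*Derivation.* Put $V=\sigma^2+2A$, $\bar V=1/\langle1/V\rangle$ and $u=\bar V/V$, so that $\langle u\rangle=1$. The inequality $e^y-1\le y/(1-y)$, with $y=(1-u)\ln2<1$, gives

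$$u(2^{1-u}-1)\le(1-u)\ln2 .$$

At $r^2=2\bar V\ln2$ we therefore have

$$4\pi\bar V\,[n_A(r)-\tfrac12n_A(0)]=\langle u(2^{1-u}-1)\rangle\le0 .$$

Since $n_A$ decreases with $r$, it follows that $w^2\le8\bar V\ln2\le8\langle V\rangle\ln2$. The last step is strict unless $V$ is constant. ∎

The gap in Eq. (3.7) can be arbitrarily large, because the peak is made of the slowest excitons. We determine the width under two assumptions.

(i) The density $f$ is bounded, $f(0)>0$, and $f$ and $R$ are Hölder continuous at $E=0$. The function $D$ is continuous and increasing, with $D=BE^p[1+O(E^\mu)]$ as $E\to0$, for some $p\ge1$ and $\mu>0$. We put $\alpha=1/p$.

(ii) For some $\delta\in(0,\alpha)$,

$$\int dE\,f(E)\,D(E)^{\delta-\alpha}\int S(E,dE')\,D(E')^{-\delta}\,[1+R(E')^\delta]<\infty.\tag{3.8}$$

Assumption (ii) limits how strongly collisions may concentrate excitons at the band bottom. It holds, for example, if $R$ is bounded and $S$ has a bounded density in $E'$. The inelastic rate need not be small.

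**Result 3.** *Under (i) and (ii), fix $t>0$ and let $\sigma\to0$.*

*(a) If $p>1$, then at fixed $r/\sigma$*

$$\frac{n_A(r,t)}{n_A(0,t)}\to{}_1F_1\!\left(1-\alpha;1;-\frac{r^2}{2\sigma^2}\right).\tag{3.9}$$

*Hence $w/w_0$ tends to a constant that depends only on $p$. For smooth roughness, $p=5/2$, this constant is $1.39$.*

*(b) If $p=1$, as for any finite $\Lambda$, then*

$$w^2=8\sqrt2\,e^{-\gamma}\,\sigma\sqrt{A_*}\;[1+o(1)].\tag{3.10}$$

*Here $\gamma$ is Euler's constant, and the finite positive area $A_*$ is given by*

$$\ln A_*=\lim_{x\to0}\left[\ln x+\rho^{-1}\langle A^{-1};A>x\rangle\right],\qquad\rho=\frac{f(0)\,e^{-R(0)t}}{(Bt)^{\alpha}}.\tag{3.11}$$

The notation $\langle Z;\text{event}\rangle$ means the average of $Z$ times the indicator of the event.

*Derivation.* Split the distribution function $\Phi(x)={\rm Prob}(A\le x)$ as $\Phi_0+\Phi_1$, according to whether $N=0$ or $N\ge1$. By (i), for some $\mu'>0$,

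$$\Phi_0(x)=\int_{tD(E)\le x}f(E)\,e^{-R(E)t}\,dE=\rho x^\alpha[1+O(x^{\mu'})].$$

If $N\ge1$, let $\tau$ be the time spent at the energy $E_1$. Then $A$ is at least as large as each of $D(E_0)t_1$ and $D(E_1)\tau$, so

$$A^{-\alpha}\le[D(E_0)t_1]^{\delta-\alpha}\,[D(E_1)\tau]^{-\delta}.$$

Given $t_1$ and $E_1$, the time $\tau$ is the smaller of $t-t_1$ and an exponential waiting time. The mean of $\tau^{-\delta}$ is thus at most $(t-t_1)^{-\delta}+\Gamma(1-\delta)R(E_1)^\delta$.

The joint law of $(E_0,t_1,E_1)$ is bounded by $f(E_0)\,dE_0\,dt_1\,S(E_0,dE_1)$. The integral over $t_1$ converges because $\alpha-\delta<1$ and $\delta<1$. Equation (3.8) then gives $\langle A^{-\alpha};N\ge1\rangle<\infty$. Therefore $\Phi_1=o(x^\alpha)$ and $\int\Phi_1x^{-1-\alpha}dx<\infty$. In particular,

$$\Phi(x)\sim\rho x^\alpha\quad(x\to0),\qquad\Phi(x)\le Cx^\alpha\quad\text{for all }x.\tag{3.12}$$

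*Case (a).* Let $\chi(y)$ vanish at infinity, with $|\chi'|\le{\rm const}\,(1+y)^{-2}$. Integration by parts gives

$$\langle\chi(2A/\sigma^2)\rangle=-\int_0^\infty\chi'(y)\,\Phi(\sigma^2y/2)\,dy .$$

Since $\alpha<1$, Eq. (3.12) and dominated convergence yield

$$\frac{\langle\chi(2A/\sigma^2)\rangle}{\rho\,(\sigma^2/2)^\alpha}\to\alpha\int_0^\infty y^{\alpha-1}\chi(y)\,dy.\tag{3.13}$$

Take $\chi=ue^{-xu}$, with $u=1/(1+y)$ and $x=r^2/2\sigma^2$. The integral becomes $\int_0^1u^{-\alpha}(1-u)^{\alpha-1}e^{-xu}du$, which is Kummer's representation of the function in Eq. (3.9).

That function decreases strictly from 1 to 0, so the half-maximum point converges. For $\alpha=2/5$ the power series equals $1/2$ at $x=1.34$. Hence $w/w_0\to(x/\ln2)^{1/2}=1.39$.

*Case (b).* The estimates on $\Phi_0$ and $\Phi_1$ show that the limit in Eq. (3.11) exists. They also show that $\Psi(x)=\Phi(x)-\rho\min(x,A_*)$ satisfies $\int|\Psi|x^{-2}dx<\infty$. After an integration by parts, Eq. (3.11) is equivalent to $\int_0^\infty\Psi x^{-2}dx=0$.

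Put $\chi(x)=2\pi G_{\sigma^2+2x}(r)$. Then $|\chi'|\le1/(2x^2)$, and $-\chi'\to1/(2x^2)$ as $\sigma,r\to0$. By dominated convergence, the contribution of $\Psi$ to $\langle\chi(A)\rangle=-\int\chi'\Phi\,dx$ tends to zero. Thus

$$\frac{4\pi}\rho\,n_A(r,t)=\int_{\sigma^2}^{\sigma^2+2A_*}e^{-r^2/2V}\frac{dV}V+o(1).$$

At $r=0$ the right side is $\ln(2A_*/\sigma^2)+o(1)$. At $r^2=y\sigma$, with $y$ fixed, it is $\ln(4A_*/y\sigma)-\gamma+o(1)$. Therefore

$$\frac{4\pi}\rho\left[n_A(r,t)-\tfrac12n_A(0,t)\right]\to\ln\frac{2\sqrt2\,e^{-\gamma}\sqrt{A_*}}{y}.\tag{3.14}$$

The profile is monotone, so the sign change in Eq. (3.14) locates the half maximum. This gives Eq. (3.10). ∎

By Eq. (3.3), both laws also hold for the kinetic density $n$ when $\langle(N+4)L^2\rangle\ll\rho\,\sigma^{2+2\alpha}$.

Part (a) uses only Eq. (3.12), so it extends to a second kind of cooling that lies outside assumption (ii). Let $D=BE^p$, and let collisions at a constant rate multiply $E$ by independent, identically distributed factors. Then $A=BE_0^p\,\Theta$, where $\Theta\ge\min(t,t_1)$ is independent of $E_0$. Since $\langle\Theta^{-\alpha}\rangle<\infty$, Eq. (3.12) holds with $\rho=f(0)B^{-\alpha}\langle\Theta^{-\alpha}\rangle$. The limiting width is the same however far the cooling has proceeded.

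The stalling also appears in Gaussian fits, which were used in Ref. [1]. Consider a least-squares fit of a centered Gaussian with free amplitude and variance $U\sigma^2$, either to a central line cut ($d=1$) or to the whole image ($d=2$). Evaluating the Gaussian overlap shows that the fit maximizes $U^{d/4}\langle\chi_U(2A/\sigma^2)\rangle$, where

$$\chi_U(y)=(1+y)^{d/2-1}(1+y+U)^{-d/2}.$$

By Eq. (3.13), the normalized objective tends to a multiple of

$$J_d(U)=U^{d/4}\int_0^\infty y^{\alpha-1}\chi_U(y)\,dy .$$

The convergence is locally uniform, because $\chi_U$ is monotone in $U$. The objective is also bounded by a fixed multiple of $J_d$, by Eq. (3.12) and the monotonicity of $\chi_U$ in $y$.

For $\alpha=2/5$, $J_d$ vanishes as $U\to0$ and as $U\to\infty$. The fitted width therefore stays between fixed multiples of $w_0$. For $d=2$ we have $J_2\propto U^{1/2}(1+U)^{\alpha-1}$, whose maximum is at $U=1/(1-2\alpha)=5$. The fitted width then tends to $\sqrt5\,w_0$.

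### C. Width at Constant Temperature

Without inelastic collisions, the long-time width can be found for the Boltzmann equation itself, with no assumption on $\ell/\sigma$.

**Result 4.** *Let $R=0$, let $f$ be Maxwellian at temperature $T$, and let the scattering be given by Eq. (2.1). Fix all parameters and let $t\to\infty$. Then $\langle|\mathbf X_t|^2\rangle=4\bar Dt+O(1)$ with constant $\bar D$, while the FWHM of the exact density $n$ satisfies*

$$w^2=8\sqrt2\,e^{-\gamma}\,\sigma\sqrt{D_*t}\;[1+o(1)],\tag{3.15}$$

$$D_*=2D_\Lambda\exp\!\left(-\gamma-\zeta-e^{-\zeta}\right),\qquad\cosh\zeta=1+\frac{E_\Lambda}{k_BT}.\tag{3.16}$$

Thus $w\propto t^{1/4}$. Moreover, $D_*<2e^{-\gamma-1}D_\Lambda\approx0.41D_\Lambda$ at every temperature, whereas $\bar D$ grows as $T^{5/2}$ at high temperature.

*Derivation.* The statement about the second moment is Eq. (3.6).

Since $A=tD(E)$, the mixture obeys

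$$n_A(r,t;\sigma)=t^{-1}n_A(r/\sqrt t,\,1;\,\sigma/\sqrt t).$$

The limit $t\to\infty$ is therefore the limit of Result 3(b), with $A_*=D_*t$. We insert Eqs. (2.1) and (2.2) into Eq. (3.11) and integrate over $z$ first:

$$\begin{aligned}\ln\frac{D_*}{D_\Lambda}&=\lim_{z_0\to0}\left[\ln z_0+\int_{z_0}^\infty\frac{dz}z\,e^{-zE_\Lambda/k_BT}\,\tau_0\nu\right]\\&=-\gamma-\int_0^{2\pi}\frac{d\theta}{2\pi}(1-\cos\theta)\ln(\cosh\zeta-\cos\theta).\end{aligned}$$

The series

$$\ln(\cosh\zeta-\cos\theta)=\zeta-\ln2-2\sum_{m\ge1}\frac{e^{-m\zeta}}m\cos m\theta$$

gives Eq. (3.16).

Here $\rho\propto1/t$. By Eq. (3.14), it remains to show that $n-n_A=o(1/t)$ uniformly in $r$. Every half-maximum radius of $n$ then has the same asymptotic form as that of $n_A$.

We use a modified norm, as in the hypocoercivity method [12]. At fixed energy put $\kappa=qv$ and

$$\mathcal E=g_0^2+2h_1^2,\qquad\mathcal F=\mathcal E-\omega g_0g_1,\qquad\omega=\frac{2\nu\kappa}{\kappa^2+2\nu^2}\le\frac1{\sqrt2}.$$

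Then $|\mathcal F-\mathcal E|\le\mathcal E/4$. Equation (2.5) gives $\dot{\mathcal E}\le-4\nu h_1^2$ and

$$-\frac{d(g_0g_1)}{dt}=\kappa g_1^2-\frac\kappa2g_0^2+\frac\kappa2g_0g_2+\nu g_0g_1\le-\frac\kappa4g_0^2+\left(\kappa+\frac{2\nu^2}\kappa\right)h_1^2 .$$

Hence

$$\dot{\mathcal F}\le-2\nu h_1^2-\tfrac14\omega\kappa\,g_0^2\le-\tfrac14\omega\kappa\,\mathcal E .$$

Since $\omega\kappa\ge\Omega\equiv\min(\nu,q^2D)$ and $\mathcal F(0)=1$, we obtain $|g_0|\le(2/\sqrt3)e^{-\Omega t/10}$.

It follows that $|g_0-e^{-q^2Dt}|\le3e^{-\Omega t/10}$. By Eq. (3.1), the same difference is at most $4q^2\ell^2$. The geometric mean of the two bounds gives

$$|g_0-e^{-q^2Dt}|\le4q\ell\left(e^{-\nu t/20}+e^{-q^2Dt/20}\right).$$

Fourier inversion and the average over energy now yield

$$\begin{aligned}\sup_r|n-n_A|&\le C\left\langle\ell\,\sigma^{-3}e^{-\nu t/20}+\ell\,(\sigma^2+Dt/10)^{-3/2}\right\rangle\\&\le C'\left[\frac{\langle\ell\nu^{-2}\rangle}{\sigma^3t^2}+\frac{\langle\ell D^{-5/4}\rangle}{\sigma^{1/2}t^{5/4}}\right].\end{aligned}$$

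Both averages are finite. At large $E$ the averaged quantities grow at most polynomially. At small $E$ the only singular one is $\ell D^{-5/4}\propto E^{-3/4}$. Hence $n-n_A=O(t^{-5/4})$, which completes the derivation. ∎

### D. Comparison with the Simulations

The parameters and the IFR rate of Ref. [1] give $E_\Lambda=4.2$ meV, $\tau_0=0.13$ ps, $D_\Lambda=5.4$ cm²/s and $\sigma=2.55\ \mu$m. The numbers below are rough hand quadratures using tabulated Bessel functions. They illustrate the results and are not used in any derivation.

At 30 K, Eq. (2.2) gives $\bar D\approx22$ cm²/s. Reference [1] found 19 cm²/s with both the excitons and the lattice at 30 K.

At 90 K, Eq. (2.2) gives $\bar D\approx380$ cm²/s. The asymptotic laws are not yet reached at 500 ps, so we evaluate $n_A$ directly with all energy exchange removed. The apparent diffusivity $(16\ln2)^{-1}dw^2/dt$ averages about 120 cm²/s over the first 25 ps. It falls to about 8 cm²/s at 500 ps, when $w\approx6.9\ \mu$m. This fall is comparable to the one from 180 to 5 cm²/s that Ref. [1] attributed to cooling.

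The comparison is only indicative. Reference [1] used fitted widths, and the hottest excitons have mean free paths comparable to $\sigma$. Energy exchange does matter in that work, as its runs with a warmer lattice show. The estimate suggests, however, that much of the fall at 90 K would occur without it. The appropriate test for cooling is the second moment, Eq. (3.6), whose slope tends to a positive constant when the energy distribution is not allowed to relax.

The present model has several limitations.

- Exciton-exciton collisions, which Ref. [1] found to be rare, and local heating of the holes are omitted.
- Under assumption (ii), $\rho$ contains the factor $e^{-R(0)t}$. Result 3 then requires an impractically small spot at times much longer than $1/R(0)$.
- Equations (3.10) and (3.15) refer to the true half maximum and not to a Gaussian fit.
- We have computed the total density. Zero-phonon luminescence samples only small momenta [2].
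- The Boltzmann equation omits localization and interference [13]. These affect the slowest excitons and will eventually cut off the $t^{1/4}$ law in a real sample.

## IV. CONCLUSIONS

For arbitrary isotropic energy exchange, the exciton density in a rough quantum well is a mixture of Gaussians labeled by the energy history. The error is at most $6\langle L^2\rangle/\sigma^2$ times the initial peak density. A time-dependent diffusion coefficient describes the second moment of the cloud and bounds the FWHM of the mixture from above.

The FWHM itself is controlled by the slowest excitons. For a small spot it stalls at $1.39w_0$ with smooth roughness, and it follows a geometric-mean law when the correlation length is finite. Both laws persist under energy exchange. With roughness scattering alone, the FWHM of the exact solution grows as $t^{1/4}$, with a coefficient that remains bounded at high temperature. The diffusivity read from the FWHM can thus fall to zero while the mean exciton velocity stays constant.
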